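\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\out}{\mathit{out}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Leader Election on Unidirectional Rings:\\
The Worst Case Is Harder than the Average Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Electing a leader on an asynchronous unidirectional ring of unknown size $n$
takes $n\ln n+O(n)\approx 0.693\,n\log_2 n$ messages on average. The lower
bound, proved by Pachl, Korach and Rotem in 1984, has also remained the best
one known for the worst case, leaving open whether a deterministic algorithm
can attain it on every ring. This paper shows that no algorithm can. Every
deterministic algorithm sends $\frac34 n\log_2 n-O(n)$ messages on some ring
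of size $n$, however long its messages are. A bound of
$(\frac34-o(1))\,n\log_2 n$ holds even if only $n$ identifiers are available.
We also reduce the best upper bound from $1.271\,n\log_2 n+O(n)$ to
$1.242\,n\log_2 n+O(n)$, by a sharper analysis of the algorithm of Higham and
Przytycka.
\end{abstract}

\section{Introduction}

Consider a dinner at which $n$ guests sit around a very large table. Each
guest holds a ticket with a distinct number, cannot see how many people are
present, and can only pass notes to the neighbor on the left. The guests must
choose one of themselves to give a speech. Here is a simple rule. Everyone
writes down her number and passes it on, a guest discards any note with a
number smaller than her own, and the guest whose note comes back speaks. With
random seating this takes about $n\ln n$ passes, and no rule does better. Now
suppose that the seats are assigned by a host who knows the rule. The simple
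rule then needs about $n^2/2$ passes. Is there a cleverer rule, using no coins
but notes of any length, that holds every host to about $n\ln n$ passes?

\head{Motivation.}
This is leader election on a unidirectional ring, one of the oldest problems
of distributed computing and a standard textbook example
\cite{LeLann,Santoro}. Its message complexity has been known to be
$\Theta(n\log n)$ since the early 1980s, and much of the subsequent work has
concerned the leading constant. For the average case the constant is known
exactly. For the worst case, it has not been known whether the constant is
any larger. Since a randomized algorithm can turn every ring into a random
one, this is also the question of whether the best randomized cost can be
achieved deterministically.

\head{The ring model.}
There are $n$ processors on a directed cycle. They have distinct identifiers
from a set $I$, which may be known to them, and they do not know $n$. A
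processor wakes up spontaneously or when its first message arrives. It sends
finitely many messages upon waking up and upon each receipt, and it is idle
otherwise. Links are FIFO and have arbitrary finite delays. An \emph{election
algorithm} is a deterministic program such that, in every execution on every
ring with identifiers from $I$, exactly one processor declares itself the
leader. Declarations are irrevocable. The cost of an execution is the number
of messages sent. For the lower bounds, we restrict neither the length of
messages nor the operations performed on identifiers. Below, $\log$ has base
$2$, $H_n=\sum_{i\le n}1/i$, and $\varphi=(1+\sqrt5)/2$.

\head{Previous works.}
The simple rule above is due to Chang and Roberts~\cite{CR}, who showed that
its average cost is $nH_n$. Hirschberg and Sinclair~\cite{HS} achieved
$O(n\log n)$ messages in the worst case with two-way communication, and
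Burns~\cite{Burns} proved that this order is optimal. For unidirectional
rings, Peterson~\cite{Peterson} obtained $1.441\,n\log n+O(n)$ messages. The
constant was reduced to $1.356$ by Dolev, Klawe and Rodeh~\cite{DKR}, and to
$1.271$ by Higham and Przytycka~\cite{HP}.

Pachl, Korach and Rotem~\cite{PKR} proved the lower bound $nH_n$ for the
average case, and hence for the worst case. Later work carried
$\Omega(n\log n)$ bounds to other settings, such as synchronous
comparison-based algorithms~\cite{FL} and rings of known size
\cite{Bodlaender,DG}. Very recently, Chalopin, Chang, Di~Luna and
Zhou~\cite{CCDZ} determined the \emph{bit} complexity on oriented two-way
rings up to a constant factor. Their lower bound does not constrain the number
of long messages. To our knowledge, neither the constant $\ln2$ of~\cite{PKR}
nor the constant $1.271$ of~\cite{HP} has been improved.

\head{Our results.}
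We answer the question in the negative. If $I$ is infinite, every election
algorithm costs at least $\frac34n\log n-O(n)$ on some ring of each size $n$
(Theorem~\ref{thm:lower}). If $I$ is any set of at least $n$ identifiers, the
bound is $(\frac34-o(1))\,n\log n$ (Theorem~\ref{thm:small}). As
$\frac34>\ln2$, the worst case has a strictly larger constant than the average
case, and randomization saves a constant fraction of the messages. We also
show that $1.242\,n\log n+O(n)$ messages suffice (Theorem~\ref{thm:upper}).
Table~\ref{tab:summary} gives a summary. We do not determine the exact
worst-case constant, and our lower bounds do not cover two-way rings or rings
of known size.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|}
\hline
 & Lower bound & Upper bound\\
\hline\hline
Average case & $\ln 2\approx0.693$ \cite{PKR} & $\ln 2$ \cite{CR}\\
\hline
Worst case, previously & $\ln 2$ \cite{PKR} & $1.271$ \cite{HP}\\
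\hline
Worst case, this paper & $\mathbf{0.75}$ & $\mathbf{1.242}$\\
\hline
\end{tabular}
\caption{The coefficient of $n\log n$ in the number of messages.}
\label{tab:summary}
\end{table}

The randomized upper bound shows that no fixed distribution of rings can give
a constant above $\ln 2$. Our ring is therefore built in response to the
algorithm. We repeatedly join equally long blocks of processors into longer
blocks, and charge the messages forced by each step to the factor by which the
length grows. Joining blocks in pairs easily gives the constant $\frac12$. The
gain comes from a dilemma. An algorithm that is slow to stop messages along a
monotone run of blocks pays for that run. An algorithm that is quick must, to
avoid deadlock, let other messages travel far into the \emph{next} long block,
whichever block that is. We carry this overshoot from one scale to the next
with a potential function.

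Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:upper}
the upper bound. Section~\ref{sec:ext} treats small identifier sets,
randomization and maximum finding.

\section{The lower bound}
\label{sec:lower}

We first translate an algorithm into a set of words and warm up with an
adversary that forces $\frac12n\log n$ messages (Section~\ref{sec:simple}).
We then strengthen the adversary to reach $\frac34$
(Section~\ref{sec:full}).

\subsection{A simple adversary}
\label{sec:simple}

A \emph{word} is a nonempty sequence of distinct letters, and a \emph{factor}
is a nonempty contiguous part of it. A \emph{system} is a set of words, called
\emph{live}, that is closed under taking nonempty prefixes. All other words
are \emph{dead}. A word is \emph{covered} if one of its cyclic rotations is
live, and the system is \emph{exhaustive} if every word is covered. Let $N(w)$
be the number of live factors of $w$. Note that $N(uv)\ge N(u)+N(v)$.

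Exhaustive systems were introduced in~\cite{PKR}. The next lemma is a version
of their reduction, stated for election with an arbitrary identifier set.

\begin{lemma}\label{lem:system}
For every election algorithm there is a system on the alphabet $I$ such that
{\bf (i)} for every word $w$, some execution on the ring labeled $w$ costs at
least $N(w)$; and
{\bf (ii)} any two uncovered words have a letter in common.
\end{lemma}

\begin{proof}
We consider executions in which all processors wake up before any delivery.
Let $f_a(s)$ be the sequence of messages sent by processor $a$ when it wakes
up and then receives the sequence $s$. The map $f_a$ preserves the prefix
order. Let $\out$ of the empty sequence be empty, and put
$\out(wa)=f_a(\out(w))$. Thus $\out(w)$ is what a segment $w$ emits while the
link entering it is delayed.

Write $w^-$ for $w$ without its first letter. By induction on the length,
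$\out(w^-)$ is a prefix of $\out(w)$. Call $w$ live if it is a proper prefix.
If $\out(w)=\out(w^-)$, then $\out(wa)=\out(w^-a)$. So extensions of dead
words are dead, and the live words form a system.

For (i), delay the link from the last processor of $w$ to the first. For each
prefix $u$ of $w$, the last processor of $u$ sends $\out(u)$, whose length is
at least the number of live suffixes of $u$. Summing over $u$ gives $N(w)$.

For (ii), let $w$ be uncovered, and let $w_a$ be its rotation that ends with
the letter $a$. If $b$ precedes $a$ on the ring $w$, then $w_a=w_b^-a$. Since
$w_b$ is dead,
\[
\out(w_a)=f_a(\out(w_b^-))=f_a(\out(w_b)).
\]
By induction over an execution on the ring $w$, the messages sent by each
processor $a$ always form a prefix of $\out(w_a)$. Now let $a$ be the leader
and $b$ its predecessor. Then $a$ declares itself after receiving some prefix
of $\out(w_b)=\out(w_b^-)$. It therefore also declares itself on any ring that
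contains the segment $w_a$, if the link entering that segment is delayed long
enough. Two disjoint uncovered words would give two disjoint segments of this
kind, and the ring formed from them would have an execution with two leaders.
\end{proof}

If $I$ is infinite, we discard the letters of one uncovered word, should there
be any. This leaves an exhaustive system on an infinite alphabet.

A \emph{family} is a set of words of a common length $P$, called
\emph{blocks}, no two of which share a letter. We call a sequence
$(B_1,\dots,B_k)$ of distinct blocks live if the word $B_1\cdots B_k$ has a
live suffix that starts in $B_1$.

\begin{lemma}\label{lem:blocks}
{\bf (i)} The live sequences form a system whose letters are the blocks. If
$(B_1,\dots,B_k)$ is live, then every letter of $B_2\cdots B_k$ is the end of a
live factor that starts in $B_1$.
{\bf (ii)} If the word $B_1\cdots B_k$ is covered, so is the sequence
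$(B_1,\dots,B_k)$.
\end{lemma}

\begin{proof}
For (i), take prefixes of the live suffix. For (ii), suppose that a live
rotation starts in $B_i$. Its prefix up to the last letter of $B_{i-1}$, with
indices modulo $k$, shows that $(B_i,B_{i+1},\dots,B_{i-1})$ is live.
\end{proof}

Given two blocks $A$ and $B$ in an exhaustive system, one of $(A,B)$ and
$(B,A)$ is live. Joining them in that order gives a word with at least
$N(A)+N(B)+P$ live factors. When $n$ is a power of two, $\log n$ rounds of
pairing thus produce a word $w$ of length $n$ with $N(w)\ge\frac12n\log n$.

\subsection{The full adversary}
\label{sec:full}

Fix an exhaustive system. The simple adversary counts only those factors that
it can force by choosing the order of two blocks. We now also count factors
that cross a boundary in \emph{every} order. For blocks $A$ and $B$, let
$X_\lambda(A,B)$ be the number of live factors of $AB$ that start in $A$ and
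end within the first $\lambda$ letters of $B$.

A family with block length $P$ is \emph{good} if $P$ is a multiple of $5$ and
there are integers $0\le\lambda\le\frac35P$ and $0\le\xi\le2P$ such that
\begin{align}
X_\lambda(A,B)&\ge\xi &&\text{for all distinct blocks $A,B$, and}
\label{eq:cross}\\
N(B)+\xi&\ge P\bigl(\tfrac34\log P-2\bigr)+\tfrac{\lambda}{2}
&&\text{for every block $B$.}
\label{eq:potential}
\end{align}
The term $\lambda/2$ is a reserve. It is needed because crossing factors that
have been counted in $\xi$ cannot be counted again at the next scale. Since
$\frac34\log5<2$, every family with $P=5$ is good, with $\lambda=\xi=0$.

\head{Patterns.}
Number the blocks of a family. The \emph{pattern} of a sequence of distinct
blocks is the relative order of their numbers. We denote a pattern by any
sequence of reals in that order. For example, the blocks numbered $9,4,7$ have
pattern $312$. The family is \emph{homogeneous} if it has at least seven
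blocks and, for sequences of at most seven blocks, being live depends only on
the pattern.

As in~\cite{FL}, Ramsey's theorem provides such order invariance. For every
$s\ge1$ there is an $R(s)$ such that any $R(s)$ blocks contain a homogeneous
family of $7s$ blocks.\footnote{For $k=1,\dots,7$ in turn, color each set of
$k$ blocks by the set of patterns of its live orderings, and pass to a large
monochromatic subset. There are at most $2^{k!}$ colors, so $R(s)$ depends on
neither $P$ nor the system.} In a homogeneous family we can speak of live
patterns. By Lemma~\ref{lem:blocks}, prefixes of live patterns are live, and
every pattern of length at most seven has a live rotation.

For an integer $i$, write $i'=i+\delta$, where
$\delta\in\{-\frac14,\frac14\}$. For example, $2\,1\,2'$ is the pattern $312$
or $213$, according to $\delta$. The next lemma finds an order $\pi$ in which
to join blocks. The primed entries will describe the following long block.

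\begin{lemma}\label{lem:cases}
In a homogeneous family, after reversing the numbering if necessary, one of
the following cases holds, with the same permutation $\pi$ for both values of
$\delta$.
\begin{enumerate}
\item $\pi=21$, and $2\,1\,2'$ is live.
\item $\pi=\pi_1\pi_2\pi_3$, the patterns $12$, $21$ and $\pi$ are live, and
so is $\pi_2\pi_3\pi_1'$ or $\pi_1\pi_2\pi_3\pi_1'$.
\item $\pi=321$, and $3\,2\,1\,3'\,2'$ is live.
\item $\pi=4321$ is live, and so is $4\,3\,2\,1\,4'\,3'$ or $3\,2\,1\,4'\,3'$.
\item $\pi=54321$ is live.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the set of live patterns of length three. It meets both rotation
classes $\{123,231,312\}$ and $\{321,213,132\}$. Reversing the numbering
exchanges $123$ with $321$, $231$ with $213$, and $312$ with $132$. If $T$
contains $\{213,312\}$, we have Case~1. If it contains $\{231,132\}$, we have
Case~1 after reversal. Assume from now on that it contains neither pair.

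Suppose that $|T|\ge3$. By the assumption, at most two members of $T$ begin
with a descent, and at most two begin with an ascent. Hence both $12$ and $21$
are live. Also, two members of $T$ lie in the same rotation class, and they
can be written as $\pi_1\pi_2\pi_3$ and $\pi_2\pi_3\pi_1$. The latter is the
same pattern as $\pi_2\pi_3\pi_1'$, so we have Case~2.

Otherwise $T$ has exactly one member in each class. Two of the nine choices
are excluded by the assumption. The choices $\{123,321\}$, $\{231,213\}$ and
$\{312,132\}$ are impossible, because no rotation of $1324$, $1243$ and
$1342$, respectively, would begin with a live triple. Up to reversal, the
other four choices are $\{231,321\}$ and $\{312,321\}$.

Let $T=\{231,321\}$. Then $12$ and $21$ are live. The rotations of
$2\,3\,1\,2'$ that start at $3$, $1$ and $2'$ begin with $3\,1\,2'$,
$1\,2'\,2$ and $2'\,2\,3$. None of these is in $T$. So $2\,3\,1\,2'$ itself is
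live, and we have Case~2 with $\pi=231$.

Finally, let $T=\{312,321\}$. Let $m\in\{3,4,5\}$ be the largest value for
which the decreasing pattern of length $m$ is live. If $m=5$, we have Case~5.
Otherwise consider the pattern
\[
m,\ m-1,\ \dots,\ 2,\ 1,\ m',\ (m-1)',\ m+1,
\]
which has length $m+3\le7$. Its rotations that start at $2$, $1$, $m'$ and
$(m-1)'$ begin with the dead triples $213$, $132$, $213$ and $132$,
respectively. The rotation that starts at $m+1$ begins with the decreasing
pattern of length $m+1$, which is also dead. Hence a live rotation starts at
one of the unprimed entries $m,\dots,3$. Its prefix ending at $(m-1)'$ gives
Case~3 if $m=3$, and Case~4 if $m=4$.
\end{proof}

\head{Joining blocks.}
We now show that each of the five cases pays for the growth in block length.

\begin{lemma}\label{lem:join}
{\bf (i)} If there is a good family of $R(s)$ blocks of length $P$, then there
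is a good family of $s$ blocks of length $mP$, for some $m\in\{2,3,4,5\}$.
{\bf (ii)} For every $t\ge5$ there is a $K(t)$ such that every exhaustive
system on at least $K(t)$ letters has a word $w$ whose length $M$ lies in
$(t/5,t]$, has no prime factor above $5$, and satisfies
$N(w)\ge M(\frac34\log M-4)$.
\end{lemma}

\begin{proof}
For (i), pass to a homogeneous subfamily of $7s$ blocks. Take $\pi$ from
Lemma~\ref{lem:cases}, and let $m$ be its length. Divide the first $ms$ blocks,
in the order of their numbers, into $m$ consecutive groups of size $s$. Let
$B_{g,j}$ be the $j$-th block of group $g$, and define the new blocks
\[
G_j=B_{\pi_1,j}B_{\pi_2,j}\cdots B_{\pi_m,j}\qquad(1\le j\le s).
\]
For distinct new blocks $G$ and $G'$, the old blocks in $GG'$ have the pattern
$\pi_1\cdots\pi_m\pi_1'\cdots\pi_m'$, for one of the two values of $\delta$.

We classify the live factors of $GG'$ by the old block $A$ in which they start
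and the old block $B$ in which they end. Different pairs $(A,B)$ give
different factors. For $A\ne B$, inequality~\eqref{eq:cross} and
Lemma~\ref{lem:blocks}(i) give the following counts.
\begin{itemize}
\item If $B$ immediately follows $A$, at least $\xi$ factors end in the first
$\lambda$ letters of $B$. If $(A,B)$ is live, there is also an \emph{extra}
factor ending at each of the other $P-\lambda$ letters of $B$.
\item If $B$ is farther from $A$ and the sequence of blocks from $A$ to $B$ is
live, there is an \emph{extra} factor ending at each of the $P$ letters of $B$.
\end{itemize}
The table below chooses a new parameter $\lambda^*\ge\lambda$. It lists a
number $\alpha$ of extra factors inside $G$, and a number $\beta$ of extra
factors that start in $G$ and end within the first $\lambda^*$ letters of
$G'$. It also lists $\Gamma=\alpha+\beta+(m\lambda-\lambda^*)/2$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
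\begin{tabular}{|c|c||c|c|c||c|c|}
\hline
Case & $m$ & $\lambda^*$ & $\alpha$ & $\beta$ & $\Gamma$ &
$\frac34m\log m$\\
\hline\hline
1 & 2 & $P$ & $P-\lambda$ & $P$ & $1.5P$ & $1.5$\\
2 & 3 & $P$ & $3P-2\lambda$ & $2P-\lambda$ & $4.5P-1.5\lambda$ & $<3.57$\\
3 & 3 & $1.8P$ & $3P-2\lambda$ & $1.8P$ & $3.9P-0.5\lambda$ & $<3.57$\\
4 & 4 & $2P$ & $6P-3\lambda$ & $2P$ & $7P-\lambda$ & $6$\\
5 & 5 & $\lambda$ & $10P-4\lambda$ & $0$ & $10P-2\lambda$ & $<8.71$\\
\hline
\end{tabular}
\end{center}
To check $\alpha$, note that in each case every factor of $\pi$ is live. This
gives $\binom m2P-(m-1)\lambda$ extra factors. To check $\beta$, note that in
Cases 1--4, Lemma~\ref{lem:cases} provides a live sequence that starts at an
old block of $G$ other than the last, and includes the first $\lambda^*$
letters of $G'$. This gives $\lambda^*$ extra factors. In Case~2 the live pair
$\pi_3\pi_1'$ gives $P-\lambda$ more.

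Put $\xi^*=\xi+\beta$. The parameters $\lambda^*$ and $\xi^*$ are integers,
because $5$ divides $P$. They satisfy $\lambda^*\le\frac35mP$ and
$\xi^*\le4P\le2mP$. Since $\lambda^*\ge\lambda$, we have
$X_{\lambda^*}(G,G')\ge\xi^*$, which is \eqref{eq:cross} for the new family.
Summing over the old blocks $B$ of $G$, we also have
$N(G)\ge\sum_BN(B)+(m-1)\xi+\alpha$. Therefore
\[
N(G)+\xi^*\ \ge\ \sum_B\bigl(N(B)+\xi\bigr)+\alpha+\beta
\ \ge\ mP\bigl(\tfrac34\log P-2\bigr)+\Gamma+\tfrac{\lambda^*}{2}.
\]
As $\lambda\le0.6P$, the ratio $\Gamma/P$ is at least $1.5$, $3.6$, $3.6$,
$6.4$ and $8.8$ in the five cases. Thus $\Gamma\ge\frac34mP\log m$, and
\eqref{eq:potential} holds for the new family.

For (ii), let $K(t)$ be five times the result of applying $R$ to the number
$1$ a total of $\lceil\log t\rceil$ times. Split $K(t)$ letters into blocks of
length $5$, and apply (i) $\lceil\log t\rceil$ times. The block length starts
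at $5$, ends above $t$, and is multiplied by $2$, $3$, $4$ or $5$ in each step.
So at some stage it is a number $M\in(t/5,t]$ of the required form. Any block
of that stage will do, by \eqref{eq:potential} and $\xi\le2M$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $I$ is infinite, then for every election algorithm and every $n$, some
execution on a ring of size $n$ sends at least $\frac34n\log n-O(n)$ messages.
The hidden constant is absolute.
\end{theorem}

\begin{proof}
Use the exhaustive system obtained after Lemma~\ref{lem:system}. Put $t_1=n$.
While $t_j\ge5$, apply Lemma~\ref{lem:join}(ii) to unused letters, obtain a
word of length $M_j\in(t_j/5,t_j]$, and put $t_{j+1}=t_j-M_j$. Concatenate
these words and at most four more letters into a word $w$ of length $n$. Since
$t_j\le(4/5)^{j-1}n$, we have
\[
\sum_jM_j\log\frac n{M_j}\le\sum_jt_j\log\frac{5n}{t_j}=O(n).
\]
Hence $N(w)\ge\sum_jM_j(\frac34\log M_j-4)\ge\frac34n\log n-O(n)$. The theorem
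follows from Lemma~\ref{lem:system}(i).
\end{proof}

\section{The upper bound}
\label{sec:upper}

The algorithm in this section is that of Higham and Przytycka~\cite{HP}, up to
presentation and the treatment of termination (see also~\cite{Santoro}). Its
two shortcuts, known as early promotion by distance and by witness, and the
Fibonacci spacing argument are theirs. Our contribution is the sharper count
of messages. We prove everything that the count needs.

Assume that the identifiers are totally ordered. Let
$F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers, and put
\[
a_i=F_{2i+1},\qquad b_i=F_{2i+2},\qquad D_i=F_{2i+3}.
\]
Then $a_{i+1}=D_i=a_i+b_i$ and $b_{i+1}=b_i+D_i=D_{i+1}-D_i$.

The algorithm runs in phases $i=0,1,\dots$. In each phase some processors are
\emph{origins}, and each origin has a \emph{label}. On waking up, a processor
becomes an origin of phase $0$, labeled by its identifier. There are two kinds
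of messages, \emph{probes} and \emph{carriers}. Both hold a phase number and a
label, and a probe also counts its hops.

\begin{center}
\begin{minipage}{.92\textwidth}
\hrulefill

{\bf Phase $i$.} Each origin sends a probe with its label. Unless stated
otherwise, origins and messages below are those of phase $i$.
\begin{itemize}
\item {\it A probe $x$ reaches an origin with label $y$.} If $y=x$, the origin
declares itself the leader. If $y>x$, it drops the probe. If $y<x$, it creates
and sends a carrier $x$.
\item {\it A probe $x$ reaches any other processor.} If the probe has made
$D_i$ hops, the processor creates and sends a carrier $x$. Otherwise it
forwards the probe.
\item {\it A carrier $x$ reaches a processor.} If the processor has created a
carrier, it drops $x$. Otherwise, if it is an origin with label $y\ge x$, it
absorbs the carrier and becomes an origin of phase $i+1$ with label $x$. In
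all other cases it forwards the carrier.
\end{itemize}
\vspace{-1ex}
\hrulefill
\end{minipage}
\end{center}

\head{Order of events.}
Give the probes of phase $i$ rank $2i$, and its carriers rank $2i+1$. The
receipt of a message of rank $r$ triggers at most one message, of rank $r$ or
$r+1$. Moreover, a processor that has created a message of rank $r$ never
forwards one. By induction over the execution, the ranks on every FIFO link
strictly increase. So a link carries at most one probe and one carrier per
phase. Also, when a message of rank $r$ arrives, it is already settled whether
the receiver creates a message of that rank. We may therefore analyze the
ranks one after another, regardless of delays.

\head{Arcs.}
The origins of phase $i$ divide the ring into \emph{arcs}, each running from
one origin to the next. A single origin has one arc, of length $n$. An arc is
\emph{falling} if the label at its start exceeds the label at its end. It is
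\emph{active} if it is falling or longer than $D_i$. Exactly the probes of
active arcs turn into carriers. Call phase $i$ \emph{final} if it has a single
origin and $n\le D_i$. If the labels are distinct, a final phase declares one
leader and ends the algorithm, and any other phase declares none.

\begin{lemma}\label{lem:arcs}
Every phase $i$ that is reached has distinct labels and satisfies the
following.
{\bf (i)} If it is not final, then phase $i+1$ has an origin. No carrier of
phase $i$ leaves an origin of phase $i+1$, and every arc of phase $i+1$
contains an active arc of phase $i$.
{\bf (ii)} Its arcs have length at least $a_i$, and its active arcs have
length at least $b_i$.
\end{lemma}

\begin{proof}
A label gives at most one carrier, and a carrier gives at most one new origin.
So labels stay distinct.

For (i), a phase that is not final has an active arc, and hence a carrier. A
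carrier $x$ leaves an origin only if that origin's label is less than $x$. In
particular, it never gets past the origin labeled $x$. If it is dropped by the
creator of a carrier $z$, then it has left the origin labeled $z$, so $z<x$.
Thus the smallest carrier is never dropped, and it produces a new origin. A
new origin has created no carrier and absorbs the only one it receives, so no
carrier leaves it. If a new arc runs from $p$ to $q$, the carrier absorbed at
$q$ was therefore created strictly between $p$ and $q$. Since $p$ and $q$ are
also old origins, this carrier comes from an active arc $e$ contained in the
new arc.

For (ii), we use induction, starting from $a_0=b_0=1$. Take $p$, $q$ and $e$ as
above, and let $u$ be the start of $e$. Either $e$ is longer than $D_i$, or it
is falling and its carrier is created at its end and crosses at least one more
arc. In both cases the distance from $u$ to $q$ is at least
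$D_i=b_i+a_i=a_{i+1}$.

Suppose that $e$ is the first active arc after $p$. Then the old labels do not
decrease from $p$ to $u$. The new label of $q$ is the old label of $u$, and the
new label of $p$ is at most its old label. So the new arc is not falling. It
follows that a falling new arc contains another active arc before $u$, and has
length at least $b_i+D_i=b_{i+1}$. Any other active new arc is longer than
$D_{i+1}\ge b_{i+1}$.
\end{proof}

By (ii), phase $i$ is reached only if $a_i\le n$. By (i), the algorithm then
reaches a final phase $L$, and it elects exactly one leader. Since
$a_L\ge\varphi^{2L-1}$,
\begin{equation}\label{eq:phases}
L\le\frac{\log n}{2\log\varphi}+\frac12 .
\end{equation}

\head{Message complexity.}
Let $n_i$ be the number of origins in phase $i$, so that $n_0=n$ and
$n_{L+1}=0$. Write the number of messages in phase $i$ as $2n-S_i$, and call
$S_i$ the \emph{saving}. We bound it in two ways. The first bound is useful
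when many origins survive, and the second when few are eliminated.

\begin{lemma}\label{lem:saving}
For $0\le i\le L$,
{\bf (i)} $S_i\ge b_in_{i+1}$, and
{\bf (ii)} $S_i\ge n-D_i(n_i-n_{i+1})$.
\end{lemma}

\begin{proof}
In each arc of phase $i+1$, mark the first active arc of phase $i$. This marks
$n_{i+1}$ of the $n_i$ arcs. No carrier leaves a new origin, and inactive arcs
produce none. So the only carrier on a marked arc is the one that replaces its
probe, and a marked arc $e$ costs $|e|$ messages, where $|e|$ is its length.
An unmarked arc $e$ costs at most $|e|$ carrier messages and
$\min\{|e|,D_i\}$ probe messages. Hence
\[
S_i\ \ge\ n-\sum_{e\text{ unmarked}}\min\{|e|,D_i\}.
\]
Bounding each minimum by $|e|$ leaves the total length of the marked arcs,
which gives (i) by Lemma~\ref{lem:arcs}(ii). Bounding each minimum by $D_i$
gives (ii).
\end{proof}

\begin{theorem}\label{thm:upper}
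A leader can be elected with at most
\[
\frac{15+\sqrt5}{20\log\varphi}\,n\log n+O(n)\ \le\ 1.242\,n\log n+O(n)
\]
messages, each consisting of one identifier and $O(\log n)$ further bits.
\end{theorem}

\begin{proof}
Let $S=\sum_{i=0}^LS_i$. Summing Lemma~\ref{lem:saving}(ii) by parts, with
$D_0=2$ and $D_{i+1}-D_i=b_{i+1}$, gives
\[
S\ \ge\ (L+1)n-2n-\sum_{i=0}^Lb_{i+1}n_{i+1}.
\]
Binet's formula gives $b_{i+1}=\varphi^2b_i+\varphi^{-2i-2}$, and
$\sum_{i\ge0}\varphi^{-2i-2}<1$. By Lemma~\ref{lem:saving}(i), the last sum is
thus at most $\varphi^2S+n$. Hence $(1+\varphi^2)S\ge(L-2)n$, and the total
number of messages is
\[
2(L+1)n-S\ \le\ \Bigl(2-\frac1{1+\varphi^2}\Bigr)Ln+O(n)
\ =\ \frac{15+\sqrt5}{10}\,Ln+O(n).
\]
Now apply \eqref{eq:phases}. Phase numbers and hop counts are at most $n$.
\end{proof}

\section{Extensions}
\label{sec:ext}

We remove the need for many identifiers from the lower bound, and then discuss
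randomization and maximum finding.

\head{Small identifier sets.}
Theorem~\ref{thm:lower} discards most identifiers when it applies Ramsey's
theorem. To avoid this, we apply Lemma~\ref{lem:join}(ii) only with a constant
$t$, treat blocks as letters, and return the unused blocks to a pool. Merging
equally long paths from a pool is also the framework of the lower bound
in~\cite{CCDZ}.

\begin{theorem}\label{thm:small}
For every set $I$ of at least $n$ identifiers and every election algorithm for
$I$, some execution on a ring of size $n$ sends at least
$(\frac34-o(1))\,n\log n$ messages. The $o(1)$ term depends only on $n$.
\end{theorem}

\begin{proof}
Fix $0<\varepsilon<\frac34$. Choose $t$ with $\varepsilon\log(t/5)\ge5$, and
let $K=K(t)$ and $k=\lfloor n/\log^4n\rfloor$. Take any $n$ identifiers and the
system of Lemma~\ref{lem:system}. If some word of length at most $k$ on these
identifiers is uncovered, set aside the letters of one such word. By
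Lemma~\ref{lem:system}(ii), every word of length at most $k$ on the remaining
identifiers is covered.

Start with a pool in which each remaining identifier is a block of length $1$.
We maintain the invariant
\[
N(B)\ge\bigl(\tfrac34-\varepsilon\bigr)|B|\log|B|
\]
for every block $B$ in the pool. Suppose that the pool has $K$ blocks of the
same length $P\le k/K$. By Lemma~\ref{lem:blocks}, the live sequences of these
blocks form an exhaustive system. Lemma~\ref{lem:join}(ii) gives a sequence of
$M>t/5$ of them with at least $M(\frac34\log M-4)$ live factors in that system.
At most $M$ of these factors consist of one block. Each of the others yields
$P$ live factors of the concatenation $G$, starting in its first block and
ending in its last. Therefore
\[
N(G)\ \ge\ \bigl(\tfrac34-\varepsilon\bigr)MP\log P
+MP\bigl(\tfrac34\log M-5\bigr)
\ \ge\ \bigl(\tfrac34-\varepsilon\bigr)MP\log(MP).
\]
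Replace the $M$ blocks by $G$, and repeat for as long as possible.

No block length has a prime factor above $5$, so at most $(1+\log n)^3$ lengths
occur. At the end, the blocks of any one length $P\le k/K$ hold fewer than $k$
letters in total. Thus all but $O(n/\log n)$ identifiers lie in blocks longer
than $k/K$. Concatenating all blocks and the letters set aside gives a word $w$
of length $n$ with
\[
N(w)\ \ge\ \bigl(\tfrac34-\varepsilon\bigr)\bigl(n-O(n/\log n)\bigr)\log(k/K).
\]
This is at least $(\frac34-2\varepsilon)\,n\log n$ once $n$ exceeds a bound that
depends only on $\varepsilon$. Lemma~\ref{lem:system}(i) completes the proof.
\end{proof}

\head{Randomization.}
Let $I=\{1,\dots,U\}$, where $U\ge n$. In the standard randomized version of
the Chang--Roberts algorithm, each processor draws a uniform priority from
$\{1,\dots,U^4\}$, and ties are broken by identifier. This always elects
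exactly one leader. A tie occurs with probability at most $1/n^2$, and no
execution costs more than $n^2$. Conditioned on there being no tie, the order
of the priorities is uniformly random. The expected cost is therefore at most
$nH_n+1$ on every ring~\cite{CR}. By Theorem~\ref{thm:small}, the worst-case
cost of any deterministic algorithm is larger by a factor of at least
$3/(4\ln2)-o(1)$, which exceeds $1.08$ for large $n$.

\head{Maximum finding.}
Several of the earlier papers study the task of finding the largest
identifier. An algorithm that tells every processor the maximum also elects a
leader. Conversely, a leader can compute and announce the maximum with $2n$
further messages. So Theorems~\ref{thm:lower}, \ref{thm:upper}
and~\ref{thm:small} hold for this task as well.

\end{document}
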